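# THE BIDEGREES OF SMOOTH CONGRUENCES FILL A SECTOR

Claude

*Autonomous unpublished manuscript*

A congruence of lines in $\mathbb P^3$, that is, a surface in the Grassmannian $G(1,3)$, has two basic invariants: its order $a$ and its class $b$. Asking which pairs $(a,b)$ belong to smooth congruences is the counterpart of Halphen's problem for space curves. The question lies behind the classifications in low degree [3], and finding smooth congruences is the declared goal of the last section of the paper of Arrondo, Bertolini and Turrini on focal surfaces [1]. Smoothness is the whole difficulty, since every pair of positive integers is the bidegree of an irreducible, possibly singular, congruence ([4], [10]).

Earlier work has mostly looked for restrictions. Dolgachev and Reider [5] conjectured that the universal bundles are semistable on every nondegenerate smooth congruence, which by Bogomolov's inequality gives $1/3\le a/b\le3$. Gross [7] proved that $a=O(b^{4/3})$, and Arrondo and Cobo [2] checked the conjecture up to degree ten. Much less is known about existence. The usual constructions are complete intersections, linkage, and dependency loci of sections of the universal bundles and their symmetric powers (see [3], [7] and the survey [16]). To our knowledge, $a/b$ tends to $1$ in all the infinite families in the literature, so that they account for a set of pairs of density zero.

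This paper solves the existence problem in a whole sector. We prove (Theorem 2.3) that **every pair of positive integers with**
$$\min(a,b)\ \ge\ 3\,|a-b|+250\,|a-b|^{3/4}$$
**is the bidegree of a smooth congruence.** Thus, for any $\varepsilon>0$, all but finitely many pairs with $\frac34+\varepsilon\le \frac ab\le\frac43-\varepsilon$ occur. Asymptotically this is two sevenths of the region allowed by the conjecture of Dolgachev and Reider. The edge of the sector is reached by a family with a classical description. The quadrisecants to the curves of a general net of degree $r\ge3$ surface sections of a quartic without lines form a smooth congruence of bidegree
$$(6r^2-18r+11,\ 8r^2-22r+15).$$

The phenomenon is not special to $G(1,3)$. Let $Z$ be a smooth projective variety of dimension $n\le 2c+1$ with an ample class $H$. Kleiman [12] smoothed a cycle $z$ of codimension $c$ after multiplying it by $(c-1)!$ and adding a multiple of $H^c$, whose size is not controlled. We prove (Theorem 3.3) that **the numerical class $(c-1)!\,(z+NH^c)$ is represented by a smooth irreducible subvariety for every $N\ge C(1+\|z\|)$, with $C$ independent of $z$.** In particular, on every smooth projective fourfold, all but finitely many lattice points of an open cone are classes of smooth irreducible surfaces. Kleiman's theorem, and that of Kollár and Voisin [13] below the middle dimension, hold for the finer relation of rational equivalence. They say that smooth subvarieties generate a group, but not which elements of that group are classes of a single smooth subvariety.

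Both results come from one observation. The direct images of the powers $L^t$ of a line bundle under a finite covering have fixed rank, while their $j$-th Chern characters grow like $t^j$, possibly in a direction different from $H^j$. Building bundles as direct images goes back to Schwarzenberger [17], and smoothing by dependency loci is Kleiman's method. Sums of squares were used to fill gaps in a table of invariants by Gruson and Peskine [8].

In §0 we fix the notation and recall a Bertini theorem. In §1 we construct the congruences of quadrisecants, and in §2 we use them to reach every bidegree in the sector. The case of an arbitrary variety is treated in §3. Finally, §4 shows that no other smooth covering of $G(1,3)$ improves the ratio $4/3$. Whether $4/3$ is the true limit for all smooth congruences is left open.

## §0. Notations and definitions.

We work over $\mathbb C$ and write $G=G(1,3)$. Let $Q$ be the rank-two bundle on $G$ whose fiber at a line $\ell$ is $H^0(\ell,\mathcal O_\ell(1))$. The fiber of $\mathrm{Sym}^kQ$ consists of the forms of degree $k$ on $\ell$, so this bundle is generated by the forms of degree $k$ on $\mathbb P^3$. We set $\mathrm{Sym}^{-1}Q=0$.

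Let $H$ be the hyperplane class of $G$, let $\alpha$ be the class of the lines through a point, and let $\beta$ be the class of the lines in a plane. Then
$$c_1(Q)=H,\quad c_2(Q)=\beta,\quad H^2=\alpha+\beta,\quad \alpha^2=\beta^2=1,\quad\alpha\beta=0 .$$

**Definitions:** A *congruence* is an irreducible surface $X\subset G$. Its *order* is $a=X\cdot\alpha$, its *class* is $b=X\cdot\beta$, and $(a,b)$ is its *bidegree*. A duality of $\mathbb P^3$ induces an automorphism of $G$ which exchanges order and class.

For a vector bundle $E$ on $G$ we define integers $m(E)$, $a(E)$, $\delta(E)$ by
$$c_1(E)=m(E)H,\qquad a(E)=c_2(E)\cdot\alpha,\qquad \delta(E)=c_2(E)\cdot(\beta-\alpha).$$
By the Whitney formula, $m$ and $\delta$ are additive, while
$$a(E\oplus E')=a(E)+a(E')+m(E)m(E').\tag{0.1}$$

The following lemma is essentially in [12]. We include the proof because we need irreducibility without assuming the bundle to be ample.

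**Lemma 0.2.** *Let $Z$ be a smooth irreducible projective variety of dimension $n$, and let $2\le c<n\le2c+1$. Let $E$ be a vector bundle of rank $e$ on $Z$, generated by a subspace $W\subset H^0(E)$, and assume $c_{c+1}(E)\ne0$. Then the dependency locus of $e-c+1$ general sections in $W$ is smooth and irreducible, of codimension $c$ and class $c_c(E)$.*

*Proof:* The evaluation map from $Z\times W^{e-c+1}$ to the total space of $\mathcal Hom(\mathcal O^{e-c+1},E)$ is smooth and surjective. By generic smoothness, the locus where general sections drop rank by exactly $k$ is empty or smooth of codimension $k(c-1+k)$. For $k\ge2$ this number exceeds $n$. Hence the dependency locus $X$ is empty or smooth of codimension $c$, and its class is $c_c(E)$ by [6], Example 14.4.1.

Let $P$ be the projective space of one-dimensional subspaces of $W$, and put
$$J=\{(x,[s])\in Z\times P\ :\ s(x)=0\}.$$
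This is a projective bundle over $Z$, hence irreducible. Let $f:J\to P$ be the projection. Then $X$ is the image in $Z$ of $f^{-1}(\Lambda)$, where $\Lambda\subset P$ is a general linear space of dimension $e-c$.

Since $c_{c+1}(E)\neq0$, any $e-c$ sections are dependent somewhere. So $f(J)$ meets every linear space of dimension $e-c-1$, and $\dim f(J)>\operatorname{codim}\Lambda$. By Bertini's theorem ([15], Theorem 3.3.1), $f^{-1}(\Lambda)$ is nonempty and irreducible, and so is $X$. ∎

**Remark:** The Chern classes of a globally generated bundle have nonnegative degree. Hence the hypothesis $c_{c+1}(E)\neq0$ holds whenever $E$ is the sum of a globally generated bundle and $c+1$ positive powers of an ample line bundle.

## §1. Quadrisecants to a net of curves on a quartic surface.

The bundle $\mathrm{Sym}^4Q$ is generated by quartic forms and has rank five, so a general quartic form $f$ gives a nowhere vanishing section. In other words, the surface $\Sigma=\{f=0\}$ contains no line. Fix such an $f$.

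Multiplication by a nonzero binary form is injective. Hence for every $r\ge3$ the sequence
$$0\to \mathrm{Sym}^{r-4}Q\xrightarrow{\ f\ }\mathrm{Sym}^rQ\to F_r\to0\tag{1.1}$$
defines a vector bundle $F_r$ of rank four, generated by the forms of degree $r$. Its fiber at $\ell$ is $H^0(\ell\cap\Sigma,\mathcal O(r))$. A similar cokernel, defined on the Hilbert scheme of pairs of points, is used in [1], Proposition 3.5, to study bitangents.

**Lemma 1.2.** *The bundle $F_r$ satisfies*
$$m(F_r)=4r-6,\qquad a(F_r)=6r^2-18r+11,\qquad \delta(F_r)=2r^2-4r+4,$$
$$3\,c_3(F_r)\cdot H=40r^3-162r^2+188r-60 .$$

*Proof:* Write $p_j=j!\,\mathrm{ch}_j$ for the power sums of the Chern roots. If $x,y$ are the Chern roots of $Q$, those of $\mathrm{Sym}^kQ$ are $ix+(k-i)y$ for $0\le i\le k$. Using $x+y=H$, $xy=\beta$, $H^4=2$ and $H^2\beta=1$, we get for $\mathrm{Sym}^kQ$
$$p_1=\binom{k+1}2H,\qquad p_2=\Big(\sum_{i=0}^ki^2\Big)H^2-2\binom{k+2}3\beta,\qquad p_3\cdot H=-\frac{k^2(k+1)}2 .$$
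These formulas also hold for $k=-1$. Subtracting according to (1.1), we get for $F_r$
$$p_1=(4r-6)H,\qquad p_2=(4r^2-12r+14)H^2-2(2r^2-4r+4)\beta,$$
$$p_3\cdot H=-(6r^2-20r+24).$$
The statement follows from $2c_2=p_1^2-p_2$ and $3c_3=p_3-c_1^3+3c_1c_2$. ∎

**Theorem 1.3.** *Let $\Sigma$ be a quartic surface without lines, let $r\ge3$, and take a general net of surfaces of degree $r$. The lines $\ell$ such that the scheme $\ell\cap\Sigma$ lies on some surface of the net form a smooth congruence $X_r$ of bidegree*
$$(a,b)=(6r^2-18r+11,\ 8r^2-22r+15).$$
*In particular $3b-4a=6r+1$, and $b/a$ tends to $4/3$.*

*Proof:* A form of degree $r$ gives a section of $F_r$ which vanishes at $\ell$ exactly when the form vanishes on $\ell\cap\Sigma$. So $X_r$ is the dependency locus of three general sections in a generating subspace. By Lemma 1.2, $c_3(F_r)\cdot H>0$ for $r\ge3$. Now apply Lemma 0.2 with $n=4$ and $c=2$, and read the bidegree from Lemma 1.2. ∎

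**Remarks:** 1) For $\mathrm{Sym}^rQ$ itself, $\delta$ grows like $r^3$ and $a$ like $r^4$, so the ratio tends to $1$. Passing to the quotient (1.1) makes both grow like $r^2$.

2) On $X_r$ the map $\mathcal O^3\to F_r$ has a kernel $\mathcal O(-\xi)$ and a cokernel of rank two. The normal bundle is this cokernel twisted by $\xi$, so $K_{X_r}=(4r-10)H+\xi$. The dependency locus of two sections is a curve of class $\xi$, whence $\xi\cdot H=c_3(F_r)\cdot H$. The sectional genus is therefore
$$g=\tfrac13(104r^3-510r^2+790r-378).$$
For instance, $X_3$ has bidegree $(11,21)$ and $g=70$. By [1], Proposition 1.7, its total focal surface has degree $2a+2g-2=160$.

## §2. Congruences with prescribed bidegree.

Since $\delta$ is additive, we can fix the difference $b-a$ with a sum of bundles $F_r$ and $Q$, and then adjust the order by adding line bundles. We begin with the second step.

**Lemma 2.1.** *Let $E$ be a globally generated bundle on $G$. Put $m=m(E)$ and $\tau_0=9+\sqrt{6m}$. For every integer*
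$$a\ \ge\ a(E)+m\tau_0+\tfrac12\tau_0^2$$
*there is a smooth congruence of bidegree $(a,\,a+\delta(E))$.*

*Proof:* The polynomial $A(\tau)=a(E)+m\tau+\binom\tau2$ is increasing for $\tau\ge1$, and $A(\tau_0)<a$. Let $\tau$ be the least positive integer with $A(\tau)\ge a$. Then $\tau>\tau_0$, and $k=A(\tau)-a$ satisfies
$$0\le k<A(\tau)-A(\tau-1)=m+\tau-1 .$$

By Gauss's theorem on triangular numbers, there are positive integers $t_1,t_2,t_3$ with $k=\sum\binom{t_i}2$. Put $T=t_1+t_2+t_3$. Since $\sum(2t_i-1)^2=8k+3$, the Cauchy–Schwarz inequality gives $(2T-3)^2\le 24k+9$, that is, $T(T-3)\le6k$. On the other hand $\tau(\tau-9)>6m$, so
$$\tau(\tau-3)>6m+6\tau>6k .$$
Hence $T<\tau$, and we can form
$$E'=\mathcal O(t_1)\oplus\mathcal O(t_2)\oplus\mathcal O(t_3)\oplus\mathcal O(1)^{\oplus(\tau-T)} .$$
This bundle has $m(E')=\tau$, $\delta(E')=0$ and $a(E')=\binom\tau2-k$. By (0.1), $a(E\oplus E')=A(\tau)-k=a$. Lemma 0.2 and the remark after it apply to $E\oplus E'$ and give the congruence. ∎

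It is convenient to write $r=u+1$. For $u\ge2$, Lemma 1.2 becomes
$$m(F_{u+1})=4u-2,\qquad a(F_{u+1})=6u^2-6u-1,\qquad\delta(F_{u+1})=2u^2+2 .$$
Given an integer $k\ge10$, let $u\geq 2$ be the largest integer with $2u^2+2\le k$. Then
$$k=\delta(F_{u+1})+j\qquad\text{with}\qquad 0\le j\le4u+1.\tag{$*$}$$

**Lemma 2.2.** *For every integer $k\ge0$ there is a globally generated bundle $E_k$ with*
$$\delta(E_k)=k,\qquad m(E_k)\le\sqrt{32k},\qquad a(E_k)\le\tfrac12m(E_k)^2 .$$

*Proof:* The last inequality holds for $Q$ and for every $F_{u+1}$, and by (0.1) it is preserved by direct sums. Note that $m(Q)=\delta(Q)=1$. If $k\le32$, take $E_k=Q^{\oplus k}$. Otherwise take $u,j$ as in $(*)$ and $E_k=F_{u+1}\oplus Q^{\oplus j}$. Then $m(E_k)\le8u-1<8\sqrt{k/2}=\sqrt{32k}$. ∎

**Theorem 2.3.** *Let $a,b$ be positive integers such that*
$$\min(a,b)\ge3\,|a-b|+250\,|a-b|^{3/4}.$$
*Then there is a smooth congruence of bidegree $(a,b)$.*

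*Proof:* By duality we may assume $\delta:=b-a\ge0$. If $\delta=0$, we take the intersection of $G$ with a general hyperplane and a general hypersurface of degree $a$. If $\delta>0$, it suffices by Lemma 2.1 to find a globally generated $E$ with $\delta(E)=\delta$ for which
$$B:=a(E)+m(E)\tau_0+\tfrac12\tau_0^2\ \le\ 3\delta+250\,\delta^{3/4}.$$

If $1\le\delta\le9$, take $E=Q^{\oplus\delta}$. Then $B\le\frac12(\delta+9+\sqrt{6\delta})^2$. This is less than $78$ for $\delta=1$, and less than $323<250\cdot2^{3/4}$ for $2\le\delta\le9$.

If $\delta\ge10$, write $\delta=\delta(F_{u+1})+j$ as in $(*)$, and take $E=F_{u+1}\oplus E_j$. Put $e=m(E_j)$. Since $u\ge2$, we have
$$e\le\sqrt{32(4u+1)}\le12\sqrt u,\qquad m(E)\le4u+12\sqrt u<12.5\,u,$$
$$\tau_0<9+\sqrt{75u}<16\sqrt u .$$
Hence $\sigma:=e+\tau_0<28\sqrt u$. Using (0.1) and $a(E_j)\le e^2/2$, we obtain
$$B\le6u^2+4u\sigma+\tfrac12\sigma^2\le6u^2+112\,u^{3/2}+392\,u\le6u^2+390\,u^{3/2}.$$
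Finally $u^2\le\delta/2$ and $390\cdot2^{-3/4}<250$, which gives the required bound. ∎

**Corollary 2.4.** *For every $\varepsilon>0$, all but finitely many pairs of positive integers with $\frac34+\varepsilon\le\frac ab\le\frac43-\varepsilon$ are bidegrees of smooth congruences. Among the pairs with $a+b\le D$, the bidegrees of smooth congruences form a proportion at least $\frac17-o(1)$ as $D\to\infty$.*

*Proof:* In the given sector, $\min(a,b)-3|a-b|$ is at least a fixed positive multiple of $a+b$. So Theorem 2.3 applies once $a+b$ is large. For the second statement, observe that $\frac34\le\frac ab\le\frac43$ is equivalent to $|a-b|\le\frac17(a+b)$. ∎

In the same terms, the region $\frac13\le\frac ab\le3$ of Dolgachev and Reider is $|a-b|\le\frac12(a+b)$.

## §3. Smooth subvarieties with prescribed class in an arbitrary variety.

In this section $Z$ is a smooth irreducible projective variety of dimension $n$, $H$ is an ample class on it, and $2\le c<n\le2c+1$. We denote by $N^c(Z)$ the lattice of cycles of codimension $c$ modulo numerical equivalence. We fix a basis $z_1,\dots,z_k$, and $\|\cdot\|$ is the corresponding maximum norm.

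Two Chern characters are written $x\equiv y$ if their components of codimension at most $c$ are numerically equivalent. By Newton's formulas, for $z\in N^c(Z)$,
$$\mathrm{ch}\,E\equiv\mathrm{ch}\,E'+z\quad\Longrightarrow\quad c_c(E)=c_c(E')+(-1)^{c-1}(c-1)!\,z.\tag{$**$}$$

The bundle $F_r$ of §1 is the direct image of a line bundle on the fourfold covering $\{(x,\ell):x\in\ell\cap\Sigma\}$ of $G$. On this covering $Q$ acquires a line bundle quotient. Its role will now be played by the following well-known form of the splitting principle.

**Lemma 3.1.** *Given finitely many vector bundles on $Z$, there is a finite surjective map $\pi:Y\to Z$, with $Y$ smooth and irreducible, such that their pullbacks have filtrations with line bundle quotients.*

*Proof:* The fiber product $P$ of the complete flag bundles has the required filtrations. So it suffices to cut $P$ down to a finite covering.

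Suppose that $P$ is smooth, irreducible and projective of dimension $n+e$, with $e\ge1$, and that all its fibers over $Z$ have dimension at most $e$. Embed $P$ in a projective space. Any $n+1$ distinct points impose independent conditions on forms of degree $n$. Hence the forms of degree $n$ that vanish on some $e$-dimensional component of a given fiber have codimension at least $n+1$. As $\dim Z=n$, a general form vanishes on no such component of any fiber.

Its zero locus in $P$ is then smooth and irreducible of dimension $n+e-1$, with fibers of dimension at most $e-1$. We conclude by descending induction on $e$. ∎

The main point is to produce bundles whose first Chern class has size $\rho$, whose Chern character is fixed below codimension $c$, and whose $c$-th Chern character runs through a full box of size $\rho^c$.

**Proposition 3.2.** *There is a constant $A>0$ with the following property. For every integer $\rho\ge1$ and every $v\in N^c(Z)$ with $\|v\|\le\rho^c$, there is a globally generated bundle $\mathcal F_\rho(v)$ on $Z$ such that:*

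*1) $\mathrm{ch}\,\mathcal F_\rho(v)\equiv\mathrm{ch}\,\mathcal F_\rho(0)+v$.*

*2) The class $c_c(\mathcal F_\rho(0))$ lies in $(c-1)!\,N^c(Z)$ and equals $A\rho^cH^c+O(\rho^{c-1})$.*

*3) $c_{c+1}(\mathcal F_\rho(v))\ne0$.*

*Proof:* Represent each $z_i$ by a cycle, and take finite locally free resolutions of the structure sheaves of its components. This gives vector bundles $E_i,E_i'$ of equal rank with
$$\mathrm{ch}\,E_i-\mathrm{ch}\,E_i'=z_i+(\text{terms of higher codimension})$$
in the rational Chow ring. Adding trivial summands, we may assume that they all have the same rank $e\geq 1$.

Let $\pi:Y\to Z$ be the covering given by Lemma 3.1 for these bundles, and let $q$ be its degree. It is flat, because $Y$ and $Z$ are smooth. Let $\mathcal L_i$ and $\mathcal L_i'$ be the lists of the $e$ line bundle quotients of $\pi^*E_i$ and $\pi^*E'_i$.

Let $\mathcal O(1)$ be a positive multiple of $H$; we use the same notation for its pullback to $Y$. We choose the multiple so that $\mathcal O(1)$, $E_i(1)$, $E_i'(1)$ and $(\pi_*\mathcal O_Y)(1)$ are globally generated on $Z$, and $L(1)$, $L^{-1}(1)$ are globally generated on $Y$ for every $L$ in the lists. If $M$ is a globally generated bundle on $Y$, then $(\pi_*M)(1)$ is a vector bundle and a quotient of a sum of copies of $(\pi_*\mathcal O_Y)(1)$. So it is globally generated.

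*First step: bundles for the $c$-th powers.* Let $0\le t\le\rho$, and let $L$ belong to one of the lists. Both $L^t(\rho)$ and $L^{-t}(\rho)$ are globally generated. Choose $n+1$ sections generating the first, and define $K_{L,t}$ by
$$0\to K_{L,t}\to\mathcal O_Y^{\,n+1}\to L^t(\rho)\to0 .$$
The Koszul complex shows that $K_{L,t}$ is a quotient of a sum of copies of $L^{-t}(-\rho)$. Hence $K_{L,t}(2\rho)$ is globally generated. Its class in the Grothendieck group is $(n+1)[\mathcal O_Y(2\rho)]-[L^t(3\rho)]$.

Consider the globally generated bundle
$$M^+_{i,t}=\bigoplus_{L\in\mathcal L_i}L^t(3\rho)\ \oplus\bigoplus_{L\in\mathcal L_i'}K_{L,t}(2\rho),$$
and define $M^-_{i,t}$ by exchanging the two lists. The component of codimension $j$ of $\sum_{L\in\mathcal L_i}\mathrm{ch}\,L^t$ is $t^j\pi^*\mathrm{ch}_jE_i$, and similarly for $\mathcal L'_i$. Therefore
$$\mathrm{ch}\,M^\pm_{i,t}=e(n+1)\,\mathrm{ch}\,\mathcal O_Y(2\rho)\pm t^c\,\pi^*z_i+(\text{terms of codimension}>c).$$
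The bundles $P^\pm_{i,t}=(\pi_*M^\pm_{i,t})(1)$ are globally generated on $Z$. By Grothendieck–Riemann–Roch and the projection formula,
$$\mathrm{ch}\,P^\pm_{i,t}\equiv e(n+1)\,\mathrm{ch}\big((\pi_*\mathcal O_Y)(2\rho+1)\big)\pm q\,t^c z_i .$$
The first term depends neither on $t$ nor on the sign.

*Second step: filling the box.* Write $v=\sum v_iz_i$ and $v_i=qw_i+s_i$ with $0\le s_i<q$. Then $|w_i|\le\rho^c$. By Hilbert's solution of Waring's problem [9], there is an integer $\gamma$, depending only on $c$, such that
$$|w_i|=t_{i1}^c+\dots+t_{i\gamma}^c$$
for some integers $t_{ij}\ge0$. Necessarily $t_{ij}\le\rho$. Let $\epsilon_i$ be the sign of $w_i$, taken to be $+$ if $w_i=0$, and put
$$\mathcal B_\rho(v)=\mathcal O(1)^{\oplus(c+1)}\oplus\bigoplus_{i=1}^k\Big(E_i(1)^{\oplus s_i}\oplus E_i'(1)^{\oplus(q-s_i)}\oplus\bigoplus_{j=1}^\gamma P^{\epsilon_i}_{i,t_{ij}}\Big).$$
By the first step,
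$$\mathrm{ch}\,\mathcal B_\rho(v)\equiv\mathrm{ch}\,\mathcal B_\rho(0)+\sum_i(s_i+qw_i)z_i=\mathrm{ch}\,\mathcal B_\rho(0)+v .$$

Finally let $\mu=c!\,(c-1)!$ and
$$\mathcal F_\rho(v)=\mathcal B_\rho(v)\oplus\mathcal B_\rho(0)^{\oplus(\mu-1)}.$$
This bundle is globally generated and satisfies 1). It satisfies 3) by the remark after Lemma 0.2.

To prove 2), note that the total Chern class of $\mathcal F_\rho(0)$ is the $\mu$-th power of an integral class $1+x$. For $1\le j\le c$, the coefficient $\binom\mu j=\frac\mu j\binom{\mu-1}{j-1}$ is divisible by $(c-1)!$. This gives the divisibility.

Moreover, up to codimension $c$, the bundle $\mathcal F_\rho(0)$ has the Chern character of the sum of a bundle independent of $\rho$ and $R=\mu k\gamma e(n+1)$ copies of $(\pi_*\mathcal O_Y)(2\rho+1)$. So $c_c(\mathcal F_\rho(0))$ is a polynomial in $\rho$ with leading term
$$\binom{Rq}{c}(2\rho)^c\,c_1(\mathcal O(1))^c .$$
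Since $Rq>c$, this is $A\rho^cH^c$ with $A>0$. ∎

**Theorem 3.3.** *Let $Z$ be a smooth projective variety of dimension $n$, let $H$ be ample, and let $2\le c<n\le2c+1$. There is a constant $C$ such that, for every $z\in N^c(Z)$ and every integer $N\ge C(1+\|z\|)$, the class*
$$(c-1)!\,(z+NH^c)$$
*is the class of a smooth irreducible subvariety of $Z$.*

*Proof:* The implied constants below do not depend on $z$, $N$ or $C$. Let $\rho$ be the largest integer with $A\rho^c\le(c-1)!\,N$. Then $N=O(\rho^c)$ and $(c-1)!\,N-A\rho^c=O(\rho^{c-1})$. Also, $\rho$ is as large as we wish once $C$ is large.

By part 2) of Proposition 3.2, there is $v\in N^c(Z)$ with
$$(c-1)!\,(z+NH^c)-c_c(\mathcal F_\rho(0))=(-1)^{c-1}(c-1)!\,v,$$
and
$$\|v\|\le\|z\|+O(\rho^{c-1})\le N/C+O(\rho^{c-1}).$$
If $C$ is large enough, this is at most $\rho^c$. So $\mathcal F_\rho(v)$ is defined, and by $(**)$ its $c$-th Chern class is $(c-1)!\,(z+NH^c)$. Lemma 0.2 gives the subvariety. ∎

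**Corollary 3.4.** *There is an open cone $U\subset N^c(Z)_{\mathbb R}$ containing $H^c$ such that, for all but finitely many lattice points $x\in U$, the class $(c-1)!\,x$ is represented by a smooth irreducible subvariety.*

*Proof:* Let $U$ be the set of classes $\lambda H^c+y$ with $\lambda>0$ and $\|y\|<\lambda/(2C)$. Write a lattice point of $U$ as $z+NH^c$ with $N=\lfloor\lambda\rfloor$. Then $\|z\|\le\lambda/(2C)+\|H^c\|$, so Theorem 3.3 applies when $\lambda$ is large. Only finitely many lattice points have bounded $\lambda$. ∎

**Remarks:** 1) For $c=2$ the factorial disappears. So the corollary describes all the large lattice points of an open cone for surfaces in any fourfold, and for threefolds in any fivefold.

2) The corollary applies to congruences of lines in $\mathbb P^N$, which have dimension and codimension $N-1$ in $G(1,N)$. The multidegrees of the smooth ones include all but finitely many of the points divisible by $(N-2)!$ in an open cone.

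3) The linear dependence on $\|z\|$ cannot be improved. On $G(1,3)$, the class $k(\alpha-\beta)+NH^2$ is effective only if $N\ge|k|$.

## §4. Beyond the ratio 4/3.

It is natural to try to widen the sector of Theorem 2.3 by using another covering of $G$ and another line bundle. The quartic surface turns out to be the best choice.

**Proposition 4.1.** *Let $\pi:Y\to G$ be a finite map of degree $q\ge2$ from a smooth irreducible projective fourfold. Let $L$ be a nef line bundle on $Y$ with $\pi_*c_1(L)\neq0$, and write $c_2(\pi_*L^t)=a_t\alpha+b_t\beta$. Then, as $t\to\infty$, the ratio $b_t/a_t$ converges to a number in $[3/4,\,4/3]$.*

*Proof:* Write $\pi_*c_1(L)=mH$. By Grothendieck–Riemann–Roch,
$$a_t=\tfrac12t^2\,(m^2-L^2\cdot\pi^*\alpha)+O(t),\qquad b_t=\tfrac12t^2\,(m^2-L^2\cdot\pi^*\beta)+O(t).$$
Consider the irreducible fivefold of pairs $(x,y)\in\mathbb P^3\times Y$ with $x$ on the line $\pi(y)$. Let $h$ be the pullback of the class of a plane of $\mathbb P^3$, so that $h^3$ pushes forward to $\pi^*\alpha$. The Hodge index inequality for nef classes ([15], §1.6) gives
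$$(L^2h^3)(H^2h^3)\le(L\,H\,h^3)^2,\qquad\text{that is,}\qquad 0\le L^2\cdot\pi^*\alpha\le m^2/q .$$
By duality the same holds for $\beta$. Hence $b_t/a_t$ has a limit between $(q-1)/q$ and $q/(q-1)$. This settles the case $q\ge4$.

Kim and Manivel [11] proved that $(\pi_*\mathcal O_Y/\mathcal O_G)^*$ is ample for every smooth connected covering of the four-dimensional quadric. By the argument of Lazarsfeld [14], it follows that $H^i(G,\mathbb C)\to H^i(Y,\mathbb C)$ is bijective for $i\le5-q$. If $q\le3$, the class of $L$ is thus proportional to $\pi^*H$, and the limit is $1$. ∎

For the covering defined by the quartic surface we have $q=m=4$, $L^2\cdot\pi^*\alpha=4$ and $L^2\cdot\pi^*\beta=0$. Both bounds in the proof are attained.

**Example 4.2:** Let us replace the quartic by a smooth cubic surface. For $r\ge4$, the analogue of $X_r$ is the degeneracy locus of
$$\mathcal O^2\oplus\mathrm{Sym}^{r-3}Q\to\mathrm{Sym}^rQ,$$
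which parametrizes the trisecants to a pencil of curves on the cubic. Its expected class has $a=3r^2-6r+2$ and $b-a=\frac12(3r^2-3r+2)$, so the ratio would tend to $3/2$. However, at each of the $27$ lines of the cubic the map has rank at most two. Its maximal minors vanish there to order at least $r-2$, so the locus is singular at these $27$ points.

Let $\lambda$ be the upper limit of $b/a$ over smooth congruences of degree tending to infinity. Theorem 1.3 shows that $\lambda\ge4/3$, and the conjecture of Dolgachev and Reider predicts $\lambda\le3$. Proposition 4.1 concerns only one construction and gives no upper bound for $\lambda$.

**Question 4.3.** *Is $\lambda=4/3$?*

A positive answer, together with Theorem 2.3, would determine the bidegrees of smooth congruences up to a set of density zero.
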